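\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{microtype, mathtools, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Th}{\operatorname{Th}}

\title{The open core controls definable families of closed sets}
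\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in an expansion of the real field that does not define the integers, every definable family of nowhere dense sets is covered by a family of nowhere dense sets definable in the open core. No assumption is made on the parameter set of the family.
It follows that the Hausdorff limits of definable families generate a noiseless structure, and that o-minimality and d-minimality of the open core pass to all elementarily equivalent structures.
Over an arbitrary dense linear order, we show that a uniformly finite structure with o-minimal open core acquires no new open sets in elementary extensions.
\end{abstract}

\maketitle

\section{Introduction}

Many expansions of the real field are complicated only because they define sets that are dense and codense. The open core of Miller and Speissegger \cite{MS99} is the standard device for discarding this noise.
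If $\calM$ expands a dense linear order without endpoints, its \textbf{open core} $\calM^\circ$ is the structure on the same universe generated by the definable open sets of all arities. Here and below, ``definable'' allows parameters.
The noise itself can be arbitrarily complicated \cite{HNW18}. Nevertheless, Hieronymi and Walsberg \cite{HW26} have recently proved Miller's conjecture: if an expansion $\calR$ of the real field does not define $\Z$, then $\calR^\circ$ is \textbf{noiseless}, meaning that each of its definable subsets of $\R$ has interior or is nowhere dense.

The open core records closed sets one at a time. It need not record how they are arranged in definable families, since the parameters of a family may be noise.
This makes its behavior under elementary equivalence delicate, an issue that goes back to Dolich, Miller, and Steinhorn \cite{DMS10}. A family of closed sets acquires new members in an elementary extension, and each of them enters the open core of the extension.
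Block Gorman and Elbaz Saban \cite{BE26} showed that this can destroy tameness. They code all finite sets of positive rationals by dense sets of negative rationals. The resulting expansion of $(\Q,<)$ has o-minimal open core, while its saturated extensions do not. They expect similar examples to exist in the presence of algebraic structure.

We show that over the real field no such family can be hidden in the noise, whether or not the open core is o-minimal.
Call a closed set $L\subseteq\R^n$ a \textbf{limit} of a family $\calA$ if there are $A_i\in\calA$ with $\dist(x,A_i)\to\dist(x,L)$ for all $x\in\R^n$. The closure of any member is a limit. For uniformly bounded families of nonempty compact sets, these are the usual Hausdorff limits.

\begin{thm}\label{Main}
For an expansion $\calR$ of the real field, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\calR$ does not define $\Z$.
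\item For every definable family $(A_t)_{t\in T}$ of nowhere dense subsets of $\R^n$, there is $k\geq1$ such that $\bigcup_{t\in T}(A_t)^k$ is nowhere dense in $\R^{nk}$.
\item For every such family there is a family $(Z_u)_{u\in\R^m}$ of closed nowhere dense sets, definable in $\calR^\circ$, such that every $A_t$ and every limit of $(A_t)_{t\in T}$ is contained in some $Z_u$.
\item The closure in the Hausdorff metric of every definable family of nonempty compact subsets of $[0,1]^n$ has finite topological dimension.
\end{enumerate}
\end{thm}

From this we obtain a description of all limits of definable families. The dimension of a set is the largest $d$ such that one of its coordinate projections to $\R^d$ has interior.

\begin{thm}\label{Limits}
Let $\calR$ be an expansion of the real field that does not define $\Z$.
\begin{enumerate}[\rm(1)]
\item For every definable family $\calA$ of subsets of $\R^n$ there are families of closed sets
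\[
\emptyset=S^{-1}_u\subseteq S^0_u\subseteq\dots\subseteq S^n_u=\R^n\qquad(u\in\R^m),
\]
definable in $\calR^\circ$ and with $\dim S^d_u\leq d$, such that every limit of $\calA$ is, for some $u$, a union of path components of the sets $S^d_u\setminus S^{d-1}_u$.
\item There is a noiseless expansion $\calR^\#$ of $\calR^\circ$ that defines every limit of every family definable in $\calR$ or in $\calR^\#$.
\end{enumerate}
\end{thm}

When $\calR^\circ$ is o-minimal, (1) says that all limits of $\calA$ belong to a single family definable in $\calR^\circ$. When $\calR$ itself is o-minimal, this is the theorem on Hausdorff limits due to Br\"ocker \cite{Br92} in the semialgebraic case and derived in general from the Marker--Steinhorn theorem \cite{MaS94, vdD05}. Related results were obtained by Walsberg \cite{Wal22} under NIP and by Wang \cite{Wan25} for generic derivations. In general a limit need not be definable in $\calR$ (Remark~\ref{rmk:limit}).

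We then return to elementary equivalence. A structure is \textbf{uniformly finite} if the finite members of each definable family of subsets of the line have bounded size. It is \textbf{d-minimal} \cite{Mi05} if for each such family there is $N$ such that every member with empty interior is a union of $N$ discrete sets. Following \cite{DMS10}, a theory $T'$ is an \textbf{open core of} $T$ if the open core of each model of $T$ is interdefinable with a model of $T'$.

\begin{thm}\label{Elementary}
Let $\calR$ be an expansion of the real field.
\begin{enumerate}[\rm(1)]
\item If $\calR^\circ$ is d-minimal, then $\calM^\circ$ is d-minimal for every $\calM\equiv\calR$.
\item If $\calR^\circ$ is o-minimal, then $\calR$ is uniformly finite, and some complete o-minimal theory is an open core of $\Th(\calR)$.
\end{enumerate}
\end{thm}

Uniform bounds for the families definable in a d-minimal structure are studied by Farris and Hieronymi \cite{FH26}. Part (1) requires bounds for families that need not be definable in the d-minimal structure $\calR^\circ$.
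Open cores of theories have usually been identified example by example, or through sufficient conditions such as those of Boxall and Hieronymi \cite{BH12}. Part (2) uses the following general result. It shows that the failure of uniform finiteness exploited in \cite{BE26} is the only obstruction over any dense linear order.

\begin{thm}\label{Order}
Let $\calM$ be an expansion of a dense linear order without endpoints that has o-minimal open core. Let $\calM_0$ be the reduct generated by the open sets definable without parameters. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\calM$ is uniformly finite.
\item Every model of $\Th(\calM)$ has o-minimal open core.
\item $\Th(\calM_0)$ is an open core of $\Th(\calM)$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is a compactness argument familiar from \cite{DMS10}. The content of the theorem lies in (3).

The proof of Theorem~\ref{Main} has three steps. For a family of finite sets, we single out by one formula the points that can be moved while all earlier points stay fixed. If there can be arbitrarily many such points, then $\N$ is definable. For a family of functions of one variable, we apply the first step to the sets where two members cross, and then pass from local to global control. The general case follows by slicing.

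Several ideas are borrowed. The passage from a degenerate fibered power to a covering family is modeled on the correlation argument of Caporaso, Harris, and Mazur \cite{CHM97}. Defining $\N$ from approximate arithmetic progressions is a familiar device, see \cite{FHM13}. The slicing argument and Theorem~\ref{Order} are topological counterparts of the stable embeddedness theorems of Hasson and Onshuus \cite{HO10} and Pillay \cite{Pi11}. The structure $\calR^\#$ is in the spirit of Friedman and Miller \cite{FM01}. The results of \cite{HW26} are used only for Theorem~\ref{Limits}(2) and Remark~\ref{rmk:limit}.

\section{Preliminaries}

Unless stated otherwise, $\calR$ is an expansion of the real field that does not define $\Z$, and ``definable'' refers to $\calR$. We use the maximum norm and put $\dist(x,\emptyset)=\infty$. We write $\cl$ and $\bd$ for closure and boundary, $\Gamma(f)$ for the graph of $f$, and $X_u$ for the fiber $\{x:(u,x)\in X\}$. The space $\R^0$ is a point, so its only nowhere dense subset is empty.

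\subsection{$D_\Sigma$ sets}

A set is $\boldsymbol{D_\Sigma}$ if it is a coordinate projection of a closed definable set. Such sets are $\sigma$-compact and definable in $\calR^\circ$. They include the Boolean combinations of definable open sets, and they are closed under finite unions, finite intersections, products, projections, and taking fibers \cite[Section 2]{HM20}.

\begin{fact}\label{fact}
Let $X\subseteq\R^m\times\R^n$ be $D_\Sigma$, and let $\pi$ be the projection to $\R^m$.
\begin{enumerate}[\rm(1)]
\item If $X$ has empty interior, then it is nowhere dense. Hence $\dim\cl X=\dim X$ for every $D_\Sigma$ set $X$.
\item If $(A_r)_{r>0}$ is a definable family of nowhere dense sets that is monotone in $r$, then $\bigcup_r A_r$ is nowhere dense.
\item The set $\{u: X_u\text{ has interior}\}$ is $D_\Sigma$, and it has interior if and only if $X$ does.
\item $\dim X$ is the topological dimension of $X$. If $\dim X_u\leq d$ for all $u$, then $\dim X\leq\dim\pi X+d$.
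\item A continuous definable function on an open subset of $\R$ is $C^1$ on a dense open subset of its domain.
\end{enumerate}
\end{fact}

Items (1) and (2) are the strong Baire category theorem \cite[Theorem D and its corollary]{FHW17}. For (3) see \cite[Section 2]{FHW17}, and for (5) see \cite{FoH15} or \cite{HW21}. The first assertion of (4) is part of \cite[Theorem A]{HM20}. The second follows by applying Hurewicz's theorem on dimension-lowering maps \cite[1.12.4]{En78} to the compact definable subsets of $X$.

\begin{lem}\label{lem:lex}
Let $X\subseteq\R\times\R^m$ be compact and definable, with projection $D\subseteq\R$. For $x\in D$ let $s(x)$ be the lexicographic minimum of $X_x$. Then $s$ is continuous on an open set $U\subseteq D$ such that $D\setminus U$ is nowhere dense.
\end{lem}

\begin{proof}
Start with the interior of $D$. Suppose that $s_1,\dots,s_{i-1}$ are continuous on a definable open set $U$. By compactness of $X$, the coordinate $s_i$ is lower semicontinuous on $U$, so its points of continuity are dense. Thus for each $r>0$ the relatively closed set of points where its oscillation is at least $r$ is nowhere dense. The union of these sets is nowhere dense by Fact~\ref{fact}(2). Remove its closure from $U$ and continue.
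\end{proof}

\subsection{Controlled families}

\begin{defn}
A $D_\Sigma$ set $Z\subseteq\R^m\times\R^n$ is \textbf{thin} if all its fibers $Z_u$, $u\in\R^m$, are nowhere dense. A family $\calA$ of subsets of $\R^n$ is \textbf{controlled} if there is a thin set $Z$ such that every member of $\calA$ is contained in a fiber of $Z$.
\end{defn}

If $Z$ and $Z'$ are thin, then so is the set with fibers $Z_u\cup Z'_v$. Hence, if $\calA$ and $\calA'$ are controlled, so are $\calA\cup\calA'$ and $\{A\cup A':A\in\calA,\ A'\in\calA'\}$. The family $\{A\times\R^e:A\in\calA\}$ is also controlled.

Let $Y\subseteq\R^N$ be closed, definable, and nowhere dense. Put
\[
Y^{(N)}:=Y,\qquad Y^{(i-1)}:=\cl\{u\in\R^{i-1}:Y^{(i)}_u\text{ has interior}\}.
\]
By Fact~\ref{fact}(1) and (3), every $Y^{(i)}$ is closed, definable, and nowhere dense. In particular $Y^{(0)}=\emptyset$. A point outside $Y^{(i)}$ can be extended one coordinate at a time, within any prescribed intervals, so as to stay outside $Y^{(i+1)},Y^{(i+2)},\dots$. Therefore
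\begin{equation}\label{eq:descent}
\text{if } i<j \text{ and } u\in\R^i\setminus Y^{(i)}, \text{ then } Y^{(j)}_u \text{ is nowhere dense in }\R^{j-i}.
\end{equation}

Now suppose that $N=nk$. For $u=(u_1,\dots,u_k)$ with $u_j\in(\R^n)^{j-1}$, put
\[
Z(Y)_u:=\bigcup\bigl\{Y^{(nj)}_{u_j}: 1\leq j\leq k,\ u_j\notin Y^{(nj-n)}\bigr\}\subseteq\R^n.
\]
The set $Z(Y)$ is a Boolean combination of closed definable sets. Its fibers are closed, and it is thin by \eqref{eq:descent}.

For nonempty compact $A\subseteq\R^n$, let $u_j(A)$ be the lexicographically least point of $A^{j-1}$ at which $\min\{1,\dist(\,\cdot\,,Y^{(nj-n)})\}$ attains its maximum. Put $u(A):=(u_1(A),\dots,u_k(A))$. This point depends only on the set $A$, and does so definably when $A$ varies in a definable family.

\begin{lem}\label{lem:descent}
Let $Y\subseteq(\R^n)^k$ be closed, definable, and nowhere dense.
\begin{enumerate}[\rm(1)]
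\item If $A_1,\dots,A_k\subseteq\R^n$ are arbitrary sets with $A_1\times\dots\times A_k\subseteq Y$, then some $A_j$ is contained in a fiber of $Z(Y)$.
\item If $A$ is nonempty and compact and $A^k\subseteq Y$, then $A\subseteq Z(Y)_{u(A)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the least $j$ with $A_1\times\dots\times A_j\subseteq Y^{(nj)}$. Then $j\geq1$, and there is $u_j\in A_1\times\dots\times A_{j-1}$ outside $Y^{(nj-n)}$. For any such point, $A_j\subseteq Y^{(nj)}_{u_j}$. In the situation of (2), $u_j(A)$ is such a point.
\end{proof}

\begin{lem}\label{lem:equiv}
A family $\calA$ of subsets of $\R^n$ is controlled if and only if there are $k\geq1$ and a closed definable nowhere dense $Y\subseteq(\R^n)^k$ with $A^k\subseteq Y$ for all $A\in\calA$.
\end{lem}

\begin{proof}
Sufficiency is Lemma~\ref{lem:descent}. Conversely, let $Z\subseteq\R^m\times\R^n$ be thin and let $k=m+1$. By Fact~\ref{fact}(4), the $D_\Sigma$ set $\{(u,x):x\in(Z_u)^k\}$ has dimension at most $m+k(n-1)<kn$. Its projection to $(\R^n)^k$ is therefore nowhere dense. Let $Y$ be the closure of this projection.
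\end{proof}

Thus a \emph{definable} family $(A_t)$ is controlled exactly when $\bigcup_t(A_t)^k$ is nowhere dense for some $k$. To prove this for a given family, we may apply a semialgebraic homeomorphism $\R\to(0,1)$ in each coordinate and take closures. So we may assume that the $A_t$ are compact subsets of $[0,1]^n$.

\begin{lem}\label{lem:glue}
Let $e\geq0$, and let $Z\subseteq\R^m\times\R^n$ and $W\subseteq\R^p\times\R^{e+1}$ be thin. Then the set $Z'\subseteq\R^p\times\R^{e+n}$ with fibers
\[
Z'_v:=\{(x,y)\in\R^e\times\R^n: y\in Z_u\text{ for some }u\in(W_{v,x})^m\}
\]
is thin.
\end{lem}

\begin{proof}
The set $Z'$ is $D_\Sigma$. Fix $v$. For $x$ outside a nowhere dense subset of $\R^e$, the set $W_{v,x}\subseteq\R$ has empty interior. For such $x$, the set $Z\cap((W_{v,x})^m\times\R^n)$ has dimension less than $n$ by Fact~\ref{fact}(4), so its projection $Z'_{v,x}$ has empty interior. Hence $Z'_v$ has empty interior, and it is nowhere dense by Fact~\ref{fact}(1).
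\end{proof}

\section{Families of subsets of the line}

A set is \textbf{$\delta$-separated} if its distinct points are at distance at least $\delta$. Let $\calF$ be a definable family of finite subsets of $[0,1]$. For $N\geq1$ and $\delta>0$, let $X^0_{N,\delta}\subseteq[0,1]^N$ be the set of increasing enumerations of the $\delta$-separated members of $\calF$ with $N$ elements. Put $X_{N,\delta}:=\cl X^0_{N,\delta}$. Each of these sets is definable.

\begin{prop}\label{prop:finite}
The dimension of $X_{N,\delta}$ is bounded independently of $N$ and $\delta$.
\end{prop}

\begin{proof}
For the moment fix $N$ and $\delta$ such that $X^0:=X^0_{N,\delta}$ is nonempty, and write $X:=X_{N,\delta}$. For $B\subseteq\{1,\dots,N\}$, let $\pi_B$ be the projection to the coordinates in $B$. Let $\pi_{\leq i}$ be the projection to the first $i$ coordinates.

Call an open ball $U\subseteq\R^N$ \textbf{admissible} if its center lies in $X^0$ and its radius is less than $\delta/2$. Put $K(U):=\cl(X^0\cap U)$, a compact definable set containing $X\cap U$. Call an index $i$ \textbf{free} in $U$ if
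\[
\{w\}\times[p,q]\subseteq\pi_{\leq i}K(U)\quad\text{for some }w\in\R^{i-1}\text{ and }p<q.
\]
Let $B(U)$ be the set of free indices. Applying Fact~\ref{fact}(4) to the successive projections $\pi_{\leq i}K(U)$ gives
\begin{equation}\label{eq:free}
\dim K(U)\leq|B(U)|.
\end{equation}
If $U'\subseteq U$ are admissible, then $B(U')\subseteq B(U)$. Call $U$ \textbf{stable} if equality holds for all admissible $U'\subseteq U$. Every admissible ball contains a stable one.

\medskip
\noindent\textbf{Step 1. Some stable ball $U$ satisfies $|B(U)|\geq\dim X$.}
Let $d=\dim X$. Let $\Omega$ be the set of points of $X$ that lie in an open ball $V$ with $\dim(X\cap V)<d$. This set is definable and relatively open in $X$, hence $D_\Sigma$. It is a countable union of compact sets of dimension less than $d$, so $\dim\Omega<d$ by the Baire category theorem. By Fact~\ref{fact}(1), $\dim\cl\Omega<d$, and so $\cl\Omega\neq X$. Since $X^0$ is dense in $X$, there is a stable ball $U$ disjoint from $\Omega$. Then $\dim(X\cap U)=d$, and \eqref{eq:free} applies.

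\medskip
\noindent\textbf{Step 2. If $U$ is stable, then $\pi_{B(U)}K(U)$ has interior.}
Put $B_i:=B(U)\cap\{1,\dots,i\}$ and $K:=K(U)$. We show by induction on $i$ that $\pi_{B_i}K$ has interior. This is trivial for $i=0$, and there is nothing to do when $i\notin B(U)$.

Suppose that $i\in B(U)$. Let $S$ be the set of $w\in\R^{i-1}$ over which the fiber of $\pi_{\leq i}K$ has interior. It is $D_\Sigma$ by Fact~\ref{fact}(3). By stability, $i$ is free in arbitrarily small balls around each point of $X^0\cap U$. Hence $S$ is dense in $\pi_{\leq i-1}K$. It follows that the $D_\Sigma$ set $\pi_{B_{i-1}}S$ is dense in $\pi_{B_{i-1}}K$, which has interior by induction. By Fact~\ref{fact}(1), $\pi_{B_{i-1}}S$ has interior. Over each of its points the fiber of $\pi_{B_i}K$ has interior. By Fact~\ref{fact}(3), $\pi_{B_i}K$ has interior.

\medskip
\noindent\textbf{Step 3. Freeness is definable independently of $N$.}
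Let $F\in\calF$ be nonempty and $\delta$-separated, and let $0<r<\delta/2$. Let $\calN=\calN(F,\delta,r)$ be the family of $\delta$-separated members of $\calF$ at Hausdorff distance less than $r$ from $F$. For $G\in\calN$ and $c\in F$, let $\sigma_G(c)$ be the unique point of $G$ at distance less than $r$ from $c$. Then $\sigma_G:F\to G$ is an increasing bijection, definable uniformly in all the data.

The members of $\calN$ correspond exactly to the points of $X^0_{|F|,\delta}\cap U$, where $U$ is the ball of radius $r$ around the enumeration of $F$. If $c$ is the $i$th element of $F$, then $i$ is free in $U$ if and only if
\begin{multline*}
\exists p<q\ \ \forall\varepsilon>0\ \ \exists G\in\calN\ \ \forall y\in[p,q]\ \ \exists H\in\calN\\
\Bigl(|\sigma_H(c)-y|<\varepsilon\ \wedge\ \forall b\in F\,\bigl(b<c\rightarrow|\sigma_H(b)-\sigma_G(b)|<\varepsilon\bigr)\Bigr).
\end{multline*}
Indeed, given $w,p,q$ as in the definition of freeness, choose $G$ and $H$ whose initial coordinates are within $\varepsilon/2$ of $w$ and of $(w,y)$ respectively. Conversely, take for $w$ a cluster point, as $\varepsilon\to0$, of the first $i-1$ coordinates of the witnesses $G$.

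Hence the set $F^*\subseteq F$ of points with free index is definable uniformly in $F$, $\delta$, and $r$.

\medskip
\noindent\textbf{Step 4. Unbounded dimension would define $\N$.}
By Step 3, the sets
\[
\{\lambda(\sigma_H(c)-\sigma_G(c)):c\in F^*\},
\]
where $F,\delta,r$ are as above, $G,H\in\calN(F,\delta,r)$, and $\lambda>0$, form a definable family $\mathcal E$.

If $U$ is stable and $B=B(U)$, then $\pi_B(X^0\cap U)$ is somewhere dense by Step 2. The vectors $\lambda(\pi_Bh-\pi_Bg)$ with $g,h\in X^0\cap U$ and $\lambda>0$ are therefore dense in $\R^B$. Suppose that the proposition fails. By Step 1, $|B|$ can be arbitrarily large. Hence every nonempty finite subset of $\R$ is a Hausdorff limit of members of $\mathcal E$.

We claim that $x\in\N$ if and only if for every $\varepsilon>0$ there is $E\in\mathcal E$ such that
\begin{itemize}
\item $\dist(x,E)<\varepsilon$;
\item every $y\in E$ with $|y|\geq\varepsilon$ satisfies $y>0$ and $\dist(y-1,E)<\varepsilon$.
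\end{itemize}
If $x\in\N$, take $E$ close to $\{0,1,\dots,x\}$. Conversely, take witnesses $E_j$ for $\varepsilon=1/j$ and let $L:=\{y:\dist(y,E_j)\to0\}$. Then $x\in L$, and every nonzero $y\in L$ satisfies $y>0$ and $y-1\in L$. Thus $L\subseteq\N$. This proves the claim. So $\N$ is definable, a contradiction.
\end{proof}

\begin{prop}\label{prop:line}
Every definable family $(A_t)$ of nowhere dense subsets of $\R$ is controlled.
\end{prop}

\begin{proof}
We may assume that the $A_t$ are compact subsets of $[0,1]$. Put
\[
F_{t,\delta}:=\{x\in A_t:(x,x+\delta)\cap A_t=\emptyset\}.
\]
This set is $\delta$-separated and grows as $\delta$ decreases. Moreover $\bigcup_\delta F_{t,\delta}$ is dense in $A_t$: given $x\in A_t$, choose $y\notin A_t$ slightly larger than $x$ and consider $\max(A_t\cap[x,y])$.

Apply Proposition~\ref{prop:finite} to the family of all $F_{t,\delta}$, and choose $k\geq1$ larger than every $\dim X_{N,\delta}$. For fixed $\delta$, the set $Y_\delta:=\bigcup_t(F_{t,\delta})^k$ is covered by the finitely many images of the sets $X_{N,\delta}$, $N\leq1+1/\delta$, under the maps $a\mapsto(a_{i_1},\dots,a_{i_k})$. These images are compact and have empty interior, so $Y_\delta$ is nowhere dense. By Fact~\ref{fact}(2), $\bigcup_\delta Y_\delta$ is nowhere dense. It is dense in $\bigcup_t(A_t)^k$, which is therefore nowhere dense as well.
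\end{proof}

\section{Families of functions}

We first control small pieces of graphs by examining where two members of a family cross.

\begin{lem}\label{lem:local}
Let $(f_t:U_t\to\R)$ be a definable family of continuous functions on open subsets of $\R$. There are $k\geq1$ and a closed definable nowhere dense $Y\subseteq(\R^2)^k$ such that, for each $t$, every open interval $J\subseteq U_t$ contains an open interval $I$ with $\Gamma(f_t|I)^k\subseteq Y$.
\end{lem}

\begin{proof}
Let $P_{s,t}:=\{x\in U_s\cap U_t:f_s(x)<f_t(x)\}$. These sets are open, so their boundaries are nowhere dense. By Proposition~\ref{prop:line}, there is $m$ such that $P:=\bigcup_{s,t}(\bd P_{s,t})^m$ is nowhere dense. Put
\[
Q:=\cl\bigcup_s\Gamma(f_s)^{2m}.
\]
Given $t$ and $J$, choose open intervals $J_1,\dots,J_m\subseteq J$ whose product is disjoint from $P$. We claim that
\begin{equation}\label{eq:cross}
\Gamma(f_t|J_1)^2\times\dots\times\Gamma(f_t|J_m)^2\subseteq\bd Q.
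\end{equation}
Otherwise this product contains an interior point $(a_1,b_1,\dots,a_m,b_m)$ of $Q$. Move each $a_i$ slightly down and each $b_i$ slightly up. This shows that $Q$ meets the open set
\[
\prod_{i=1}^m\Bigl(\{(x,y):x\in J_i,\ y<f_t(x)\}\times\{(x,y):x\in J_i,\ y>f_t(x)\}\Bigr).
\]
Hence some $\Gamma(f_s)^{2m}$ meets it. Then each $J_i$ meets both $P_{s,t}$ and its complement, and so meets $\bd P_{s,t}$. This contradicts the choice of the $J_i$ and proves \eqref{eq:cross}.

The set $\bd Q$ is closed, definable, and nowhere dense. By Lemma~\ref{lem:descent}(1), some $\Gamma(f_t|J_i)$ lies in a fiber of the thin set $Z(\bd Q)$, which depends neither on $t$ nor on $J$. To obtain $Y$, apply Lemma~\ref{lem:equiv} to the family of these fibers.
\end{proof}

To pass from small pieces to a whole graph, we follow the graph through a chain of short intervals. The length of the chain cannot be bounded, but only its first link contributes to the dimension.

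\begin{lem}\label{lem:chain}
Let $Y\subseteq(\R^2)^k$ be closed, definable, and nowhere dense, and let $1\leq j\leq k$. Let $(f_t:I_t\to[0,1])$ be a definable family of $C^1$ functions on open subintervals of $[0,1]$. Suppose that for each $t$:
\begin{enumerate}[\rm(a)]
\item every point of $I_t$ has a neighborhood $I\subseteq I_t$ with $\Gamma(f_t|I)^j\subseteq Y^{(2j)}$;
\item no open interval $I\subseteq I_t$ satisfies $\Gamma(f_t|I)^{j-1}\subseteq Y^{(2j-2)}$.
\end{enumerate}
Then $\bigcup_t\Gamma(f_t)^j$ is nowhere dense.
\end{lem}

\begin{proof}
Let $\delta,\eta>0$. Call a function $g:[p,q]\to[0,1]$ with $[p,q]\subseteq[0,1]$, definable or not, \textbf{$(\delta,\eta)$-good} if:
\begin{enumerate}[(i)]
\item $q-p\geq\delta$, and $g$ is $(1/\delta)$-Lipschitz;
\item $\Gamma(g|I)^j\subseteq Y^{(2j)}$ for every closed interval $I\subseteq[p,q]$ of length at most $2\delta$;
\item for every closed interval $I\subseteq[p,q]$ of length $\delta$, there is $u\in\Gamma(g|I)^{j-1}$ such that $\dist(u,Y^{(2j-2)})\geq\eta$.
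\end{enumerate}
Let $g$ be the restriction of some $f_t$ to a compact interval. Then (i) and (ii) hold for all small $\delta$, by (a) and compactness. For every $\delta$, condition (iii) holds for all small $\eta$: divide $[p,q]$ into finitely many intervals of length at most $\delta/2$ and apply (b) to each.

Let $S_{\delta,\eta}$ be the union of the sets $\Gamma(g)^j$ over all such restrictions $g$ that are $(\delta,\eta)$-good. These sets form a definable family that is monotone in $\eta$. By the previous paragraph, the sets $\bigcup_\eta S_{\delta,\eta}$ are monotone in $\delta$ and have union $\bigcup_t\Gamma(f_t)^j$. By two applications of Fact~\ref{fact}(2), it suffices to show that each $S_{\delta,\eta}$ is nowhere dense.

Fix $\delta$ and $\eta$. Let $K\supseteq S_{\delta,\eta}$ be the union of the sets $\Gamma(g)^j$ over \emph{all} $(\delta,\eta)$-good functions. Conditions (i)--(iii) are preserved under Hausdorff limits of graphs, so $K$ is compact by the Arzel\`a--Ascoli theorem. It is therefore enough to show that $K$ is meager.

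Let $g:[p,q]\to[0,1]$ be good and let $(z_1,\dots,z_j)\in\Gamma(g)^j$. Cover $[p,q]$ by closed subintervals $I_1,\dots,I_r$ of length $\delta$ such that consecutive ones meet. For each $i$, choose $h(i)$ so that $z_i$ lies over $I_{h(i)}$. We choose recursively tuples $u_h\in\Gamma(g|I_h)^{j-1}$ with rational abscissas such that
\begin{equation}\label{eq:generic}
u_h\notin Y^{(2j-2)},\qquad (u_h,x)\notin Y^{(2j-1)}\ \text{ for every abscissa $x$ of }u_{h+1}.
\end{equation}
Conditions involving $u_{h+1}$ are omitted for $h=r$. The choice is possible because, by (iii) and continuity, the first condition holds on a nonempty relatively open set of tuples of abscissas in $(I_h)^{j-1}$. Once $u_h$ is chosen, the second condition excludes only a closed nowhere dense set of values of $x$, by \eqref{eq:descent}. By (ii), we also have
\begin{equation}\label{eq:linked}
(u_h,a)\in Y^{(2j)}\ \text{ for every point $a$ of }u_{h+1},\qquad (u_{h(i)},z_i)\in Y^{(2j)}\ \text{ for }i\leq j.
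\end{equation}

There are only countably many possibilities for $r$, the rational abscissas, and the indices $h(i)$. Fix one. Let $W$ be the set of all tuples $(u_1,\dots,u_r,z_1,\dots,z_j)$ that satisfy \eqref{eq:generic} and \eqref{eq:linked} and in which the $u_h$ have the prescribed abscissas. This set is $D_\Sigma$.

On $W$, the tuple $u_1$ ranges over a set of dimension at most $j-1$. By \eqref{eq:descent}, once $u_h$ is given, each ordinate of $u_{h+1}$ is confined to a nowhere dense subset of $\R$. Likewise, once all the $u_h$ are given, each $z_i$ is confined to a nowhere dense subset of $\R^2$. Repeated use of Fact~\ref{fact}(4) gives
\[
\dim W\leq(j-1)+j<2j.
\]
So the projection of $W$ to the coordinates $(z_1,\dots,z_j)$ is nowhere dense. These countably many projections cover $K$.
\end{proof}

\begin{prop}\label{prop:graphs}
Let $(f_t:D_t\to[0,1])$ be a definable family of functions with $D_t\subseteq[0,1]$. Suppose that each $f_t$ is continuous on an open subset of $\R$ that is contained in $D_t$ and whose complement in $D_t$ is nowhere dense. Then the family $(\Gamma(f_t))$ is controlled.
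\end{prop}

\begin{proof}
Let $U_t$ be the set of points near which $f_t$ is defined and $C^1$. By Fact~\ref{fact}(5), $D_t\setminus U_t$ is nowhere dense. Apply Lemma~\ref{lem:local} to the functions $f_t|U_t$ to get $k$ and $Y$.

For $0\leq j\leq k$, let $V_{t,j}$ be the open set of points having a neighborhood $I\subseteq U_t$ with $\Gamma(f_t|I)^j\subseteq Y^{(2j)}$. Then $V_{t,0}=\emptyset$, and $V_{t,k}$ is dense in $U_t$. Put
\[
O_{t,j}:=V_{t,j}\setminus\cl V_{t,j-1},\qquad O_t:=O_{t,1}\cup\dots\cup O_{t,k}.
\]
Since $\cl V_{t,j}\subseteq\cl O_{t,j}\cup\cl V_{t,j-1}$, the open set $O_t$ is dense in $U_t$. So $D_t\setminus O_t$ is nowhere dense, and the sets $(D_t\setminus O_t)\times\R$ form a controlled family by Proposition~\ref{prop:line}. It remains to control the graphs $\Gamma(f_t|O_t)$.

For fixed $j$, the restrictions of the $f_t$ to the connected components of the sets $O_{t,j}$ form a definable family that satisfies the hypotheses of Lemma~\ref{lem:chain}. Hence the compact sets
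\[
A_{t,I}:=\cl\Gamma(f_t|I),\qquad I\text{ a component of some }O_{t,j},
\]
form a controlled family. By Lemmas~\ref{lem:equiv} and~\ref{lem:descent}(2), there is a thin set $Z\subseteq\R^m\times\R^2$ with $A_{t,I}\subseteq Z_{u(A_{t,I})}$ for all $t$ and $I$.

Let $E_t\subseteq\R$ be the set of all coordinates of all the points $u(A_{t,I})$. For each $\delta>0$, only finitely many of the components $I$ have length at least $\delta$. Thus $E_t$ is the union of a monotone definable family of finite sets, and it is nowhere dense by Fact~\ref{fact}(2). By Proposition~\ref{prop:line}, there is a thin set $W$ such that each $E_t$ lies in some fiber $W_v$. Then $\Gamma(f_t|O_t)\subseteq\bigcup\{Z_u:u\in(W_v)^m\}$, and Lemma~\ref{lem:glue} with $e=0$ finishes the proof.
\end{proof}

\section{Families in higher dimensions}

\subsection{Main result}

\begin{prop}\label{prop:all}
Every definable family of nowhere dense subsets of $\R^n$ is controlled.
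\end{prop}

\begin{proof}
We use induction on $n$, starting from Proposition~\ref{prop:line}. Let $(A_t)$ be a definable family of compact nowhere dense subsets of $[0,1]\times[0,1]^n$. Let $D_t$ be the projection of $A_t$ to the first coordinate, and let $N_t$ be the set of $x$ for which the fiber $A_{t,x}$ has interior. By Fact~\ref{fact}(1) and (3), $N_t$ is nowhere dense. So the sets $N_t\times\R^n$ form a controlled family.

The fibers $A_{t,x}$ with $x\in D_t\setminus N_t$ form a definable family of compact nowhere dense subsets of $\R^n$. By induction and Lemmas~\ref{lem:equiv} and~\ref{lem:descent}(2), there is a thin set $Z=Z(Y)\subseteq\R^m\times\R^n$ such that
\[
A_{t,x}\subseteq Z_{u(A_{t,x})}\quad\text{for all }x\in D_t\setminus N_t.
\]
The map $x\mapsto u(A_{t,x})$ is defined on all of $D_t$. Its block $u_j(A_{t,x})$ is obtained by dropping the first entry from the lexicographic minimum of the fiber over $x$ of the compact definable set
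\[
\bigl\{\bigl(x,-\min\{1,\dist(w,Y^{(nj-n)})\},w\bigr):x\in D_t,\ w\in(A_{t,x})^{j-1}\bigr\}.
\]
By Lemma~\ref{lem:lex}, Proposition~\ref{prop:graphs} applies to the $m$ coordinate functions of $x\mapsto u(A_{t,x})$. So there is a thin set $W\subseteq\R^p\times\R^2$ such that, for each $t$, all $m$ graphs lie in a single fiber $W_v$. That is, $u(A_{t,x})\in(W_{v,x})^m$ for all $x\in D_t$. With $Z'$ as in Lemma~\ref{lem:glue} for $e=1$, we obtain $A_t\subseteq(N_t\times\R^n)\cup Z'_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\Z$ is definable, then so is the family of all nonempty finite subsets of $\Q\cap[0,1]$. This family violates (2). Every nonempty compact subset of $[0,1]$ is one of its limits, so it also violates (3) and (4).

Suppose that $\Z$ is not definable. Proposition~\ref{prop:all} and Lemma~\ref{lem:equiv} give (2). Let $Y$ be the closure of the nowhere dense set $\bigcup_t(A_t)^k$. Every limit $L$ satisfies $L^k\subseteq Y$, so it lies in a fiber of $Z(Y)$ by Lemma~\ref{lem:descent}(1). This proves (3).

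For (4), let $\calA$ be the given family and $\mathcal K$ its closure, which is compact. Apply (2) to the graphs of the functions $\dist(\,\cdot\,,A)$ on $\R^n$. For some $k$, the set
\[
Q:=\cl\{(x_1,\dots,x_k,\dist(x_1,A),\dots,\dist(x_k,A)):x_i\in\R^n,\ A\in\calA\}
\]
is nowhere dense. So $Q_x\subseteq\R^k$ has empty interior for all $x\in(\R^n)^k$ outside a nowhere dense set. By the Baire category theorem, there is a dense sequence $(c_i)$ in $\R^n$ such that no $k$-tuple of terms with distinct indices lies in this exceptional set.

The map $L\mapsto(\dist(c_i,L))_i$ embeds $\mathcal K$ in $\R^\N$. Let $K_N$ be the projection of the image to the first $N$ coordinates. It is the closure of the corresponding image of $\calA$, so it is compact and definable. By the choice of the $c_i$ we have $\dim K_N<k$. By Fact~\ref{fact}(4), $\mathcal K$ is an inverse limit of compact metric spaces of topological dimension less than $k$. Hence it has topological dimension less than $k$ \cite[Section 1.13]{En78}.
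\end{proof}

\begin{rmk}
The parameter set of a family was only ever quantified over, so it may lie in an additional sort. Theorem~\ref{Main} therefore applies to an arbitrary collection of sets, adjoined to the real field as a second sort with the membership relation.

In this form the theorem does not extend to definably complete fields. Adjoin to the real field the sort of all subsets of $\R$ of size at most $N$, and take a nonprincipal ultraproduct over $N$. It is definably complete. Its closed discrete definable subsets of the line are bounded, so it defines no discrete subring. Yet its second sort is a family of nowhere dense sets that includes every finite set.
\end{rmk}

\subsection{Limits of definable families}

Recall that every sequence of subsets of $\R^n$ has a subsequence with a limit, possibly empty. When the limit is nonempty, the distance functions converge uniformly on bounded sets.

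\begin{lem}\label{lem:dim}
Let $1\leq d\leq n$, and let $\mathcal W$ be a definable family of closed subsets of $\R^n$ of dimension less than $d$. There is a family $(V_v)_{v\in\R^p}$ of closed sets of dimension less than $d$, definable in $\calR^\circ$, such that every limit of $\mathcal W$ is contained in some $V_v$.
\end{lem}

\begin{proof}
Let $\pi:\R^n\to\R^d$ be a coordinate projection. The sets $\pi W$, $W\in\mathcal W$, are nowhere dense by Fact~\ref{fact}(1). So there are $k$ and a closed definable nowhere dense set $Y_\pi$ containing every $(\pi W)^k$. If $L$ is a limit of $\mathcal W$, then $(\pi L)^k\subseteq Y_\pi$, and so $\pi L$ lies in a fiber of $Z(Y_\pi)$. Take the family of all sets $\bigcap_\pi\pi^{-1}\bigl(Z(Y_\pi)_{v_\pi}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Limits}(1)]
We construct the families by descending recursion on $d$, adding parameters at each step. Suppose that $d\geq1$ and that $(S^d_u)$ has been constructed. For nonempty $A\in\calA$ and $\delta>0$, put
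\[
W(A,u,\delta):=\{z\in S^d_u:\dist(z,A)=\delta\}.
\]
Let $\mathcal W$ be the definable family of those $W(A,u,\delta)$ that have dimension less than $d$. Take $(V_v)$ as in Lemma~\ref{lem:dim}, and put $S^{d-1}_{u,v}:=S^d_u\cap V_v$.

For fixed $A$ and $u$, the graph of $\dist(\,\cdot\,,A)$ over $S^d_u$ has dimension at most $d$, by Fact~\ref{fact}(4). Apply Fact~\ref{fact}(1) and (3) to those of its projections to $\R^{d+1}$ that keep the distance coordinate. This shows that $W(A,u,\delta)\in\mathcal W$ for all $\delta$ outside a nowhere dense set.

We claim that for every limit $L$ of $\calA$ and every $u$, there is $v$ such that no path in $S^d_u\setminus V_v$ joins a point of $L$ to a point outside $L$. We may assume that $L$ is nonempty and is the limit of nonempty sets $A_i\in\calA$. There are positive numbers $\varepsilon_i\to0$ and $R_i\to\infty$ such that $\dist(x,A_i)\leq\varepsilon_i$ for all $x\in L$ with $|x|\leq R_i$. Choose $\delta_i\in(\varepsilon_i,2\varepsilon_i)$ with $W_i:=W(A_i,u,\delta_i)\in\mathcal W$. After passing to a subsequence, the $W_i$ have a limit $W$. Choose $v$ with $W\subseteq V_v$.

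Let $\gamma$ be a path in $S^d_u$ from $a\in L$ to $b\notin L$. For large $i$ we have $\dist(a,A_i)<\delta_i<\dist(b,A_i)$, so $\gamma$ meets $W_i$. By compactness, $\gamma$ meets $W$, and hence $V_v$. This proves the claim.

Given $L$, use the claim to choose the parameters successively for $d=n,\dots,1$. In the last set $S^0_u$ all paths are constant, since its dimension is at most $0$.
\end{proof}

For the second part we use the decomposition theorem of Hieronymi and Walsberg, transported from $(-1,1)$ to $\R$ by a semialgebraic homeomorphism.

\begin{fact}[{\cite[Theorem B and the description following it]{HW26}}]\label{fact:grid}
Given finitely many subsets of $\R^n$ definable in $\calR^\circ$, there are finite partitions of $\R^0,\dots,\R^n$ into sets definable in $\calR^\circ$, called grids, with the following properties. The connected components of the grids are called cells.
\begin{enumerate}[\rm(1)]
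\item Each given set is a union of grids, and each grid is open or nowhere dense.
\item Each cell is the graph of a continuous map on a connected open subset of a coordinate subspace. In particular it is path connected.
\item Over each cell $C\subseteq\R^{i-1}$, each grid in $\R^i$ is a union of graphs of continuous functions on $C$, or of bands between such functions (with $\pm\infty$ allowed).
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{Limits}(2)]
Let $\mathfrak S_n$ consist of the sets $X\subseteq\R^n$ for which there is a finite partition of $\R^n$, definable in $\calR^\circ$, such that $X$ is a union of path components of the parts. Any finer partition then also works. So $\mathfrak S=(\mathfrak S_n)$ is closed under Boolean operations and products, and it contains the sets definable in $\calR^\circ$.

By Fact~\ref{fact:grid}(1) and (2), each $X\in\mathfrak S_n$ is a union of cells of some decomposition. Graphs and bands over a cell are connected, so by (3) the projection of $X$ to $\R^{n-1}$ is again a union of cells. It therefore belongs to $\mathfrak S_{n-1}$. Thus $\mathfrak S$ is the collection of definable sets of an expansion $\calR^\#$ of $\calR^\circ$. The boundary of $X$ misses the open grids, so it is nowhere dense. Hence $\calR^\#$ is noiseless. By part (1) of the theorem, it defines all limits of families definable in $\calR$.

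Being noiseless, $\calR^\#$ defines neither $\Q$ nor $\Z$, so part (1) also applies to $\calR^\#$. A limit $L$ of a family definable in $\calR^\#$ is thus a union of path components of sets $X_1,\dots,X_r\in\mathfrak S_n$ that partition $\R^n$. Choose one partition definable in $\calR^\circ$ that works for all the $X_i$. Each path component of one of its parts lies in a path component of some $X_i$. Hence $L\in\mathfrak S_n$.
\end{proof}

\begin{rmk}\label{rmk:limit}
Limits need not be definable in $\calR$. Let $\calR_1:=(\R,<,+,\cdot,2^\Z)$. Each set definable in $\calR_1$ is a countable union of semialgebraic sets, and $\Z$ is not definable \cite{vdD85}. Choose $P\subseteq2^\Z$ whose characteristic sequence contains every finite binary word. Then $\calR:=(\calR_1,P)$ is a reduct of $\calR_1^\#$, so it does not define $\Z$. For every $P'\subseteq2^\Z$, the set $P'\cup\{0\}$ is a limit of the dilates of $P$.

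However, $\calR$ defines only countably many subsets of $2^\Z$. Indeed, a definable set $X\subseteq\R^m\times2^\Z$ is a union of cells of a decomposition for $\calR_1$. By Fact~\ref{fact:grid}(3), the fiber $X_t$ depends only on the cell containing $t$. There are only countably many cells, and countably many formulas.
\end{rmk}

\section{Open Core}

\subsection{The open core of a uniformly finite theory}

In this subsection $\calM$ and $\calM_0$ are as in Theorem~\ref{Order}, and ``definable'' refers to $\calM$. The structure $\calM_0$ is o-minimal, since it is a reduct of $\calM^\circ$ that defines the order. We use cell decomposition, dimension theory, and the finiteness of the VC dimension of definable families. These hold in all o-minimal structures \cite[Chapters 3--5]{vdD98}.

Call a family \textbf{uniform} if it is a subfamily of a family definable in $\calM_0$. A finite union of uniform families is uniform.

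\begin{prop}\label{prop:uniform}
Suppose that $\calM$ is uniformly finite. Then every definable family of subsets of $M^n$ whose members are definable in $\calM^\circ$ is uniform.
\end{prop}

\begin{proof}
Write $\fr X:=\cl X\setminus X$. If $X$ is nonempty and definable in $\calM^\circ$, then $\dim\fr X<\dim X$. So $X$ is a fixed Boolean combination of the closures of $X,\fr X,\dots,\fr^nX$. For each $n$ it thus suffices to treat families of closed sets. By letting the parameters vary and taking closures, we may also assume that the family is definable without parameters.

We use induction on $n$. For $n=1$, the boundaries of the members are finite, hence of bounded size, and the result follows.

Assume the proposition for some $n\geq1$. Let $(A_t)$ be a family of closed subsets of $M^n\times M$, definable without parameters. The sets $\bd(A_{t,x})\subseteq M$ have bounded size, and their elements, listed in increasing order, are given by boundedly many partial functions of $x$. The set $A_t$ is determined by these functions together with boundedly many subsets of $M^n$, which record the points and intervals that belong to $A_{t,x}$. Those subsets form uniform families by induction.

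It therefore suffices to prove the following: if $(f_t:D_t\to M)$ is a family of functions with $D_t\subseteq M^n$, definable without parameters and with each $f_t$ definable in $\calM^\circ$, then the family of graphs is uniform.

\medskip
\noindent\textbf{Domains with empty interior.}
Suppose first that every $D_t$ has empty interior; in this case we allow parameters. The family $(D_t)$ is uniform by induction. So each $D_t$ is a union of boundedly many cells from a fixed family definable in $\calM_0$, and each of these cells projects injectively to $M^{n-1}$ along some coordinate. The graph of $f_t$ over such a cell is determined by the cell and by the image of that graph in $M^{n-1}\times M$. These images form a uniform family by induction, so the graphs do too.

In general, the part of $D_t$ outside the largest open set on which $f_t$ is defined and continuous has empty interior. We may therefore assume that each $D_t$ is open and each $f_t$ is continuous.

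\medskip
\noindent\textbf{A power with empty interior.}
By induction, the sets $P_{s,t}:=\{x\in D_s\cap D_t:f_s(x)<f_t(x)\}$ belong to a family $(B_v)_{v\in M^p}$ definable in $\calM_0$. Let $c$ be its VC dimension, and choose $m$ with $(m+1)^{p+c}<2^m$. We claim that
\[
Q:=\cl\bigcup_s\Gamma(f_s)^m
\]
has empty interior.

Otherwise the interior of $Q$ meets some $\Gamma(f_t)^m$. By continuity there are open boxes $U_i\subseteq D_t$ and open intervals $J_i\supseteq f_t(U_i)$ with $\prod_{i\leq m}(U_i\times J_i)\subseteq Q$. The set $\bigcup_v(\bd B_v)^{p+1}$ has dimension at most $p+(p+1)(n-1)<(p+1)n$, so it is nowhere dense. After shrinking the $U_i$, we may therefore assume that no set $\bd B_v$ meets $U_i$ for more than $p$ indices $i$.

Fix points $a_i\in U_i$. A box that misses $\bd B_v$ is contained in $B_v$ or disjoint from it. So for any $x_i\in U_i$, the set $\{i:x_i\in B_v\}$ differs from $\{i:a_i\in B_v\}$ in at most $p$ indices. By the Sauer--Shelah lemma, at most $(m+1)^{p+c}$ subsets of $\{1,\dots,m\}$ have the form $\{i:x_i\in B_v\}$ with $x_i\in U_i$.

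On the other hand, let $S\subseteq\{1,\dots,m\}$ be arbitrary. Consider the tuples $(x_i,y_i)_{i\leq m}$ in $\prod_i(U_i\times J_i)$ such that $y_i<f_t(x_i)$ for $i\in S$ and $y_i>f_t(x_i)$ for $i\notin S$. They form a nonempty open subset of $Q$, so one of them lies in some $\Gamma(f_s)^m$. For that tuple, $S=\{i:x_i\in P_{s,t}\}$. Thus all $2^m$ subsets occur. This contradiction proves the claim.

\medskip
\noindent\textbf{Recovering the graphs.}
The set $Q$ is closed and definable without parameters, so it is definable in $\calM_0$. The construction of $Z(Q)$ and the proof of Lemma~\ref{lem:descent}(1) work in $\calM_0$, with cell decomposition in place of Fact~\ref{fact}. So there is a family $(Z_u)$ of sets with empty interior, definable in $\calM_0$, such that each $\Gamma(f_t)$ lies in some $Z_u$.

Consider all pairs $(t,u)$ with $\Gamma(f_t)\subseteq Z_u$. The set of $x$ for which $Z_{u,x}$ is infinite has empty interior, so the restriction of $f_t$ to it is covered by the first case. At every other $x\in D_t$, the value $f_t(x)$ is the $i$th element of $Z_{u,x}$ for some $i$ below a fixed bound. For each $i$, the sets of $x$ where this happens form a uniform family, by induction. Hence the graphs $\Gamma(f_t)$ form a uniform family.
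\end{proof}

\begin{proof}[Proof of Theorem~\ref{Order}]
Assume (1). By Proposition~\ref{prop:uniform}, for each formula $\varphi(x,t)$ there is a formula $\psi(x,u)$ in the language of $\calM_0$ such that, in $\calM$, the closure of every instance of $\varphi$ is an instance of $\psi$. This is a first-order statement. So for every $\calN\equiv\calM$, the open core $\calN^\circ$ is interdefinable with the corresponding reduct $\calN_0\equiv\calM_0$. This gives (3).

Since o-minimality is preserved under elementary equivalence \cite{KPS86}, (3) implies (2). Finally, if (1) fails, then by compactness some elementary extension defines an infinite closed discrete subset of the line, and (2) fails.
\end{proof}

\subsection{Expansions of the real field}

\begin{proof}[Proof of Theorem~\ref{Elementary}]
Under either hypothesis $\calR$ does not define $\Z$, since otherwise $\calR^\circ$ would define $\Q$. So Theorem~\ref{Main}(3) applies.

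(1) The derivative of a set is obtained by removing its isolated points. A subset of the line is a union of $N$ discrete sets if and only if its $N$th derivative is empty. This is a first-order condition, and it is inherited by subsets.

Let $\calM\equiv\calR$, and consider a family of subsets of the line definable in $\calM^\circ$. It is defined by one formula from finitely many open sets $\varphi_i(M,c)$. Replace each $\varphi_i(\,\cdot\,,c)$ by its interior and let $c$ vary. This embeds the family in a family $(X_t)$ that is definable without parameters and whose members, in any model, are definable in the open core.

In $\calR$, the members $X_t$ with empty interior are finite unions of discrete sets, and hence nowhere dense. By Theorem~\ref{Main}(3), they are contained in members of a family of nowhere dense sets definable in $\calR^\circ$. Since $\calR^\circ$ is d-minimal, there is $N$ such that each $X_t$ with empty interior is a union of $N$ discrete sets. This statement transfers to $\calM$.

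(2) Apply Theorem~\ref{Main}(3) to the nowhere dense members of a definable family of subsets of $\R$. They are contained in members of a family of nowhere dense subsets of $\R$ definable in the o-minimal structure $\calR^\circ$, and these are finite of bounded size. So $\calR$ is uniformly finite, and Theorem~\ref{Order} applies.
\end{proof}

\end{document}
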